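\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{{\bf Notation}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\grP}{\mathfrak P}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfV}{\mathsf V}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Mat}{Mat}
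\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}

\begin{document}

\title[The Gauss problem for central leaves]
{On the Gauss problem for central leaves: arbitrary polarizations and Shimura varieties of type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all polarized abelian varieties in characteristic $p$ which are determined by their polarized $\ell$-divisible groups, with no restriction on the dimension, the prime $p$, or the degree of the polarization. We also find all separable polarization types for which the supersingular locus is irreducible. For the other PEL Shimura varieties of type C and rank at least two, we show that no supersingular central leaf at an unramified prime is a single point.
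\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime number and $k$ an algebraically closed field of characteristic $p$. For a polarized abelian variety $(X,\lambda)$ of dimension $g\ge 1$ over $k$, let $\Lambda(X,\lambda)$ be the set of isomorphism classes of polarized abelian varieties $(X',\lambda')$ over $k$ such that
\[
(X',\lambda')[\ell^\infty]\simeq (X,\lambda)[\ell^\infty]\quad\text{for every prime $\ell$, including $\ell=p$.}
\]
At the primes $\ell\ne p$ this condition only fixes the elementary divisors of $\lambda$. Thus $\Lambda(X,\lambda)$ is the central leaf through $(X,\lambda)$, in the sense of Oort \cite{Oort}, with all of its components taken together. The \emph{Gauss problem} for central leaves asks when $\Lambda(X,\lambda)$ has one element. Ibukiyama, Karemaker and Yu solved it for principal polarizations, together with the corresponding question for the supersingular locus $\calS_g$ of the coarse moduli space. As usual we put $a(X)\coloneqq\dim_k\Hom(\alpha_p,X)$.

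\begin{thm}[\cite{IKY}]\label{thm:IKY}
{\rm (1)} The locus $\calS_g$ is irreducible if and only if $g=1$ and $p\in\{2,3,5,7,13\}$, or $g=2$ and $p\le 11$, or $g\in\{3,4\}$ and $p=2$.

{\rm (2)} Let $\lambda$ be principal. Then $|\Lambda(X,\lambda)|=1$ if and only if $X$ is supersingular and either $g=1$ and $p\in\{2,3,5,7,13\}$, or $g=2$ and $p\le3$, or $g=3$, $p=2$ and $a(X)\ge2$.
\end{thm}

In this paper we solve the Gauss problem for all polarizations, separable or not. We then treat abelian varieties with real or quaternionic multiplication.

Let $E$ be a supersingular elliptic curve over $k$ with its principal polarization $\lambda_E$, and put
\[
\calN\coloneqq\{(p,1)\mid p\le 11\}\cup\{(3,2),(5,2),(7,2),(2,3),(5,3),(3,4),(5,4)\}.
\]
For $(p,N)\in\calN$ we shall see that there is a unique polarized superspecial abelian surface $(S_{p,N},\lambda_{p,N})$ with $\ker\lambda_{p,N}\simeq\alpha_p^2\times(\Z/N\Z)^2$. We abbreviate $(S_{2,1},\lambda_{2,1})$ to $(S,\lambda_S)$. The Lie algebra of a superspecial abelian variety has a natural $\F_{p^2}$-structure up to scalars, so its subspaces have fields of definition (Section \ref{ss:min}).

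\begin{thm}\label{main.1}
One has $|\Lambda(X,\lambda)|=1$ if and only if $(X,\lambda)\simeq(X_0,n\lambda_0)$ for an integer $n\ge1$ and a pair $(X_0,\lambda_0)$ in the following list.
\begin{itemize}
\item[(a)] The principally polarized abelian varieties in Theorem {\rm\ref{thm:IKY} (2)}.
\item[(b)] The surfaces $(S_{p,N},\lambda_{p,N})$ with $(p,N)\in\calN$.
\item[(c)] For $p=2$, the surface $(E^2,\lambda_E\times2\lambda_E)$.
\item[(d)] For $p=2$, the surfaces $(X_0,\varphi^*(\lambda_E\times\lambda_E))$, where $\varphi:X_0\to E^2$ is any isogeny of degree two with $a(X_0)=1$.
\item[(e)] For $p=2$, the surface $(X_0,\frac12\varphi^*\lambda_{2,3})$, where $\varphi:X_0\to S_{2,3}$ is an isogeny of degree two such that the line $\varphi_*\Lie X_0$ is defined over $\F_{16}$ but not over $\F_4$.
\item[(f)] For $p=2$, the threefolds $(S\times E,\lambda_S\times\lambda_E)$ and $(S\times E,\lambda_S\times2\lambda_E)$.
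\item[(g)] For $p=2$, the fourfold $(S\times S,\lambda_S\times\lambda_S)$.
\end{itemize}
\end{thm}

Case (d) is a one-parameter family of isomorphism classes. Case (e) is a single isomorphism class, with a separable polarization of type $(1,3)$.

Let $\delta=(d_1,\dots,d_g)$, with $1=d_1\mid d_2\mid\dots\mid d_g$ and $p\nmid d_g$. We write $\calS_{g,\delta}$ for the supersingular locus in the coarse moduli space over $k$ of abelian varieties with a polarization of type $\delta$.

\begin{thm}\label{main.2}
Assume that $d_g>1$. Then $\calS_{g,\delta}$ is irreducible if and only if $g=2$ and $(p,d_2)\in\calN$.
\end{thm}

An extension of the Gauss problem to quaternionic Shimura varieties of higher degree is suggested at the end of \cite[Section 2.1]{IKY}. Let $F$ be a totally real field of degree $d$, let $B$ be a totally indefinite quaternion $F$-algebra with a positive involution, and let $O_B$ be a maximal order stable under the involution. We consider principally polarized $O_B$-abelian varieties $x=(A,\lambda,\iota)$ over $k$ of dimension $2dm$ which satisfy the determinant condition \cite[Section 3.1]{TXY}. The set $\Lambda(x)$ is defined as above, with all isomorphisms $O_B$-linear. The case $B=\Mat_2(F)$ gives the Hilbert--Siegel modular varieties.

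\begin{thm}\label{main.3}
Assume that $m\ge2$, that $B\not\simeq\Mat_2(\Q)$, and that $B\otimes\Q_p$ is a product of matrix algebras over unramified extensions of $\Q_p$. Then $|\Lambda(x)|\ge2$ for every supersingular $x$. If $p>2$, then moreover the supersingular locus of the coarse moduli space is not irreducible.
\end{thm}

We outline the proofs. A finite leaf is supersingular, and it is the class set of a definite quaternionic unitary group. The minimal isogeny attaches to a supersingular $(X,\lambda)$ a quaternion Hermitian lattice $L$ and a subspace $W$ of its reduction. If the leaf is a point, then $L$ has class number one, and $\Aut(L)$ is transitive on the orbit of $W$ under the local automorphism group at $p$. The first condition is handled with the mass formula of Gan, Hanke and Yu \cite{GHY}, in the explicit form given by Terakado, Xue and Yu \cite{TXY}. The second is a question about finite classical groups. It forces $W$ to be a hyperplane whenever $X$ is not superspecial, and a hyperplane determines $X$. For this reason no description of the moduli spaces with inseparable polarizations is needed.

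Quaternion Hermitian lattices of class number one were enumerated by Kirschmer \cite[Chapter 9]{Kirschmer} with the help of a computer, and the maximal ones by hand in \cite{IKY}. So the list of genera in Section \ref{sec:genera} is not new, and the superspecial cases of Theorem \ref{main.1}, as well as Theorem \ref{main.2}, are geometric interpretations of it. We derive the list directly, since we need to know how the automorphism groups act modulo $p$. The main new results are the classification of the non-superspecial varieties in Theorem \ref{main.1}, and Theorem \ref{main.3}.

\begin{notation}
We put $O\coloneqq\End(E)$. It is a maximal order in the quaternion $\Q$-algebra $D$ ramified at $p$ and $\infty$. Let $\grP\subset O$ be the two-sided prime ideal over $p$, so that $O/\grP=\F_{p^2}$, and let $\Pi\in O_p$ satisfy $\Pi^2=-p$. We write ${\rm U}_n(\F_p)$ for the unitary group of a non-degenerate Hermitian form on $\F_{p^2}^n$. The prime-to-$\ell$ part of the order of a group $H$ is denoted by $|H|_{\ell'}$.
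\end{notation}

\section{Hermitian lattices}\label{sec:lattices}

By a \emph{lattice} we mean a right $O$-lattice $L$ in a positive definite Hermitian $D$-space $(V,h)$. We do not require $h$ to be integral on $L$. Two lattices are \emph{similar} if they become isometric after one of the forms is multiplied by a positive rational number. Let $g$ be the rank of $L$, let $L^\vee$ be its dual, and let $G$ be the unitary group of $(V,h)$.

\subsection{Local structure}
For $\ell\ne p$, Morita equivalence identifies $L_\ell$ with a symplectic $\Z_\ell$-lattice of rank $2g$. Hence $L_\ell\simeq\la{\ell^{e_1}}\perp\dots\perp\la{\ell^{e_g}}$. We call $L_\ell$ \emph{modular} if the $e_i$ are all equal. The lattice $L_p$ is an orthogonal sum of lattices
\[
\la{p^a}\quad(a\in\Z)\qquad\text{and}\qquad H(i)\coloneqq\begin{pmatrix}0&\Pi^i\\ \ol\Pi{}^i&0\end{pmatrix}\quad(i\text{ odd}),
\]
and the summands are unique up to order and isometry \cite{Jacobowitz}. Multiplying $h$ by $p$ replaces $a$ by $a+1$ and $i$ by $i+2$. Multiplying $h$ by a local unit does not change the local isometry class. We may therefore normalize the scales of the $L_\ell$ independently by passing to a similar lattice.

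We put $K_\ell(L)\coloneqq\Aut(L_\ell)$, $K(L)\coloneqq\prod_\ell K_\ell(L)$ and $\Gamma(L)\coloneqq\Aut(L)$. Let $\ol K$ and $\ol\Gamma$ be the images of $K_p(L)$ and $\Gamma(L)$ in the general linear group of the $\F_{p^2}$-space $\ol L\coloneqq L/L\grP$. The kernel of $K_p(L)\to\ol K$ is a pro-$p$ group.

\begin{lemma}\label{lem:local}
{\rm (1)} If $L_p=\la1^g$, then $\ol K={\rm U}_g(\F_p)$. If $L_p=H(i)^c$, then $\ol K=\Sp_{2c}(\F_{p^2})$.

{\rm (2)} Suppose that $L_p=A\perp eO_p$ with $h(e,e)=1$ and $h(A,A)\subset\Pi O_p$. Then $\ol K$ preserves the hyperplane $\ol A$, and it is transitive on the set $\Omega$ of lines in $\ol L$ complementary to $\ol A$.
\end{lemma}

\begin{proof}
Part (1) describes the reductive quotients of two parahoric subgroups; see \cite[Section 4.3]{TXY}. In (2), the subspace $\ol A$ is the radical of $h\bmod\Pi$. For $x\in A$ the unit $h(e+x,e+x)$ is a reduced norm from $O_p^\times$. Hence $(e+x)O_p\simeq\la1$ splits off from $L_p$. Its complement is isometric to $A$, by the uniqueness of the summands. So some automorphism of $L_p$ carries $eO_p$ to $(e+x)O_p$.
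\end{proof}

\subsection{Masses and class numbers}
Let $U=\prod_\ell U_\ell$ be an open compact subgroup of $G(\A_f)$. Its \emph{class number} and \emph{mass} are
\[
h(U)\coloneqq|G(\Q)\backslash G(\A_f)/U|,\qquad\Mass(U)\coloneqq\sum_{[y]}|G(\Q)\cap yUy^{-1}|^{-1},
\]
where $[y]$ runs over the double cosets. We write $h(L)$ and $\Mass(L)$ when $U=K(L)$. Thus $|\Gamma(L)|\ge\Mass(L)^{-1}$, with equality if and only if $h(L)=1$.

Each $U_\ell$ lies in a maximal parahoric subgroup $P_\ell$, which is the stabilizer of a lattice. The reductive quotient $\ol P_\ell$ is of the form $\Sp_{2c}(\F_\ell)\times\Sp_{2g-2c}(\F_\ell)$ if $\ell\ne p$, and $\Sp_{2c}(\F_{p^2})\times{\rm U}_{g-2c}(\F_p)$ if $\ell=p$. The mass formula (\cite{GHY}, \cite[Sections 4.2--4.3]{TXY}) reads
\begin{equation}\label{eq:mass}
\begin{gathered}
\Mass(U)=v_g\prod_\ell m_\ell,\qquad v_g\coloneqq\prod_{j=1}^g\frac{|\zeta(1-2j)|}{2},\\
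m_\ell\coloneqq[P_\ell:U_\ell]\cdot\frac{\prod_{j=1}^g(\ell^{2j}-1)}{|\ol P_\ell|_{\ell'}}.
\end{gathered}
\end{equation}
The last fraction is a polynomial in $\ell$ with integer coefficients (for $\ell=p$ see \cite[Lemma 3.2]{IKY}), and hence a product of cyclotomic polynomials in $\ell$. Every automorphism group occurring below contains $-1$. Therefore
\begin{equation}\label{eq:div}
h(U)=1\quad\Longrightarrow\quad(2v_g)^{-1}\text{ is an integer divisible by }\prod\nolimits_\ell m_\ell.
\end{equation}
For $g=2,3,4,5$ the number $(2v_g)^{-1}$ equals, respectively,
\begin{equation}\label{eq:vg}
2^6\cdot3^2\cdot5,\qquad2^9\cdot3^4\cdot5\cdot7,\qquad2^{14}\cdot3^5\cdot5^2\cdot7,\qquad2^{17}\cdot3^6\cdot5^2\cdot7\cdot11.
\end{equation}
For $g=6$ it has denominator $691$.

\begin{lemma}\label{lem:sub}
Let $U\subset K(L)$. Then $h(U)=1$ if and only if $h(L)=1$ and $K(L)=\Gamma(L)U$. Suppose that this holds, and let $K(L)$ act transitively on a set. If one of the groups $U$, $\Gamma(L)$ has a fixed point, then the other is transitive.
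\end{lemma}

\begin{proof}
The class set of $U$ maps onto that of $K(L)$, and the fiber over the trivial class is $\Gamma(L)\backslash K(L)/U$. The last assertion follows from $K(L)=\Gamma(L)U=U\Gamma(L)$.
\end{proof}

Every lattice is an orthogonal sum of indecomposable sublattices, and the set of these sublattices is unique \cite[Section 2.1]{IKY}. In particular $\Gamma(L)$ permutes them.

\begin{lemma}\label{lem:her}
Suppose that $h(L)=1$ and that $L_\ell=A_\ell\perp A'_\ell$ for all $\ell$, where the rank of $A_\ell$ does not depend on $\ell$. Then $L\simeq A\perp A'$ for lattices $A,A'$ with these completions, and $h(A)=h(A')=1$. Such a splitting exists with $A$ of any prescribed even rank $\le g$.
\end{lemma}

\begin{proof}
A Hermitian $D_\ell$-space is determined by its rank, and $A_\ell$, $A'_\ell$ are unimodular for almost all $\ell$. Hence global lattices $A,A'$ with these completions exist. For every $A_1$ in the genus of $A$ we have $A_1\perp A'\simeq L\simeq A\perp A'$. The uniqueness of the decomposition gives $A_1\simeq A$, and the same argument applies to $A'$. The last assertion holds because each $L_\ell$ is a sum of lattices of rank at most two.
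\end{proof}

\subsection{A lemma on $\Sp_4$}
\begin{lemma}\label{lem:sp4}
Let $q$ be a power of $p$ and $r$ an odd prime dividing $q^2+1$. Let $H\subset\Sp_4(\F_q)$ be a subgroup of order divisible by $r$ which preserves a non-zero proper subspace of $k^4$. Then the index of $H$ is divisible by $q^2(q^2-1)$. If $q=4$, then $H$ is not transitive on the set of unordered decompositions of $\F_4^4$ into two orthogonal non-degenerate planes.
\end{lemma}

\begin{proof}
An element $\gamma\in H$ of order $r$ has four distinct eigenvalues $\zeta^{q^i}$, $i\in\Z/4\Z$. Its eigenlines $l_i$ are permuted cyclically by the $q$-Frobenius, and $l_i$ is orthogonal to $l_j$ unless $j=i+2$. Every $H$-stable subspace is a sum of eigenlines. The set of these subspaces is closed under sums, intersections and Frobenius. It follows that $l_0+l_2$ and $l_1+l_3$ are $H$-stable.

So $H$ commutes with the field $\F_q[\gamma+\gamma^{-1}]\simeq\F_{q^2}$. The symplectic form is the trace of an alternating $\F_{q^2}$-bilinear form, and thus $H\subset\SL_2(\F_{q^2})$. This group has index $q^2(q^2-1)$.

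Let $q=4$. A non-degenerate plane is not an $\F_{16}$-line, so it spans the whole space over $\F_{16}$. Its stabilizer in $\SL_2(\F_{16})$ is therefore $\SL_2(\F_4)$, and its orbit has $68$ elements. But there are $272$ non-degenerate planes, and hence $136$ decompositions.
\end{proof}

\section{Genera of class number one}\label{sec:genera}

\subsection{Rank two}
For a positive integer $N$ prime to $p$, let $L_{p,N}$ denote a lattice whose completions are $H(1)$ at $p$ and $\la1\perp\la N$ at every $\ell\ne p$. The stabilizer of $\la1\perp\la{\ell^e}$ is a paramodular group. For $e\ge1$ its volume is that of $\Sp_4(\Z_\ell)$ divided by $\ell^{2e}+\ell^{2e-2}$ \cite[Lemma 3.3.3]{RS}. So \eqref{eq:mass} gives
\begin{equation}\label{eq:mass2}
\Mass(L_{p,N})=\frac{(p^2-1)\,\psi(N)}{5760},\qquad\psi(N)\coloneqq N^2\prod_{\ell\mid N}(1+\ell^{-2}).
\end{equation}
The next proposition is proved in the Appendix.

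\begin{prop}\label{prop:LpN}
{\rm (1)} One has $h(L_{p,N})=1$ if and only if $(p,N)\in\calN$.

{\rm (2)} For $L_{2,1}$ and $L_{3,1}$ one has $\ol\Gamma=\SL_2(\F_{p^2})$. For $L_{2,3}$ the group $\ol\Gamma\subset\SL_2(\F_4)$ has order $12$.
\end{prop}

\begin{prop}\label{prop:rank2}
Up to similarity, the lattices of rank two and class number one are $L_{p,N}$ for $(p,N)\in\calN$, the lattice $\la1^2$ for $p=2,3$, and the lattice $\la1\perp\la2$ for $p=2$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:LpN} we may assume that $L_p=\la1\perp\la{p^a}$ with $a\ge0$, and that $L_\ell=\la1\perp\la N$ for $\ell\neq p$.

Let $a=0$. If $h(L)=1$, then $(p-1)(p^2+1)\psi(N)$ divides $2880$ by \eqref{eq:div}. A number $\ell^2+1$ is divisible by neither $3$ nor $4$. So it divides $2880$ only for $\ell=2,3$, and then it is a multiple of $5$. Hence $p\in\{2,3\}$ and $N=1$. The masses are $1/1152$ and $1/288$. They agree with $|\Gamma(\la1^2)|=2|O^\times|^2$, since $|O^\times|=24$ and $12$ respectively.

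Let $a\ge1$ and $h(L)=1$. Define $L'\supset L$ by $L'_p=L_p+L_p^\vee\Pi^a\simeq\la1^2$, with no change away from $p$. Then $K(L)\subset K(L')$, so $L'\simeq\la1^2$ and $p\le3$. The group $K(L)$ fixes the image of $L$ in $\ol{L'}$, which is a non-isotropic line. There are $p^2-p$ such lines. They are permuted transitively by $K(L')$, while the two coordinate axes form an orbit of $\Gamma(L')$. Lemma \ref{lem:sub} gives $p=2$. Conversely, for $p=2$ and $a=1$ the group $K(L)$ is the full stabilizer of the line, and so $h(L)=1$.

Finally let $p=2$ and $a\ge2$. We take instead $L'_2=L_2+L_2^\vee\Pi^{a+1}$, so that $L'\simeq\la1\perp\la2$. Both $K(L)$ and $\Gamma(L')$ have a fixed point on the set $\Omega$ of Lemma \ref{lem:local} (2), which has four elements. Hence $h(L)>1$.
\end{proof}

\subsection{Higher rank}
\begin{prop}\label{prop:rank3}
A lattice of rank $g\ge3$ has class number one if and only if $p=2$ and it is similar to one of
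\[
\la1^3,\qquad L_{2,1}\perp\la1,\qquad L_{2,1}\perp\la2,\qquad L_{2,1}\perp L_{2,1}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:mass} these lattices have masses $35v_3$, $63v_3$, $63v_3$ and $189v_4$. The reciprocals are $6\cdot24^3$, $1920\cdot24$, $1920\cdot24$ and $2\cdot1920^2$. These are the orders of the automorphism groups, since $|\Gamma(L_{2,1})|=1920$. So all four class numbers are one.

Conversely let $h(L)=1$. Rank six is excluded by \eqref{eq:div}, and then every rank $g\ge6$ is excluded by Lemma \ref{lem:her}. We have
\[
|\ol P_p|_{p'}=\prod_{j=1}^c(p^{4j}-1)\prod_{j=1}^{g-2c}(p^j-(-1)^j).
\]
For $g\le5$ this polynomial is divisible by neither of the cyclotomic polynomials $\Phi_3$ and $\Phi_5$. If $g=5$, it follows that $\Phi_5(p)\mid m_p$. The prime factors of $\Phi_5(p)$ other than $5$ are $\equiv1\bmod10$, and $25\nmid\Phi_5(p)$. So \eqref{eq:vg} gives $\Phi_5(p)\mid55$, which is impossible. If $g=3$ or $4$, then in the same way $p^2+p+1$ divides $21$. Hence $p=2$.

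Suppose that $L_\ell$ is not modular for some odd $\ell$. Then $K_\ell(L)$ is an extension of a product of groups $\Sp_{2n}(\F_\ell)$ with $n<g$ by a pro-$\ell$ group. By \eqref{eq:mass}, the integer $m_\ell$ is divisible by every prime $r$ modulo which $\ell^2$ has order $g$. There is such a prime with $r>7$. For $g=4$ we take an odd prime factor of $\ell^4+1$. For $g=3$ the coprime numbers $\ell^2\pm\ell+1$ exceed $3$ and are divisible by none of $2,5,9$, so one of them has a prime factor $r>7$. This contradicts \eqref{eq:vg}. We may thus assume that $L_\ell$ is unimodular for all odd $\ell$.

{\bf Case (a)} $g=4$. The prime $17$ divides $2^8-1$ but not $m_2$. Hence $K_2(L)$ contains an element of order $17$. It acts irreducibly on $\ol L=\F_4^4$, so $L_2$ has only one Jordan component. Since $17\nmid|{\rm U}_4(\F_2)|$, we get $L_2\simeq H(1)^2$ after scaling.

{\bf Case (b)} $g=3$ and $L_2=\la1\perp\la{2^a}\perp\la{2^b}$ with $0\le a\le b$. Lemma \ref{lem:her} and Proposition \ref{prop:rank2} give $b\le1$. Suppose that $b=1$, and put $L_2'=L_2+L_2^\vee\Pi$, so that $L'\simeq\la1^3$. The image of $L$ in $\ol{L'}$ is a non-isotropic line or the orthogonal complement of one, and it is fixed by $K(L)$. There are $12$ non-isotropic lines, and the three axes form an orbit of $\Gamma(L')$. This contradicts Lemma \ref{lem:sub}. So $b=0$.

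{\bf Case (c)} $g=3$ and $L_2=H(i)\perp\la1$. The values $i=1$ and $i=-1$ give the second and third lattices in the list. Suppose that $|i|\ge3$. After replacing $L$ by its dual we have $i\ge3$. Put $L'_2=L_2+L_2^\vee\Pi^{(i+1)/2}$, so that $L'\simeq L_{2,1}\perp\la1$. Both $K(L)$ and $\Gamma(L')$ fix one of the $16$ elements of $\Omega$, which again contradicts Lemma \ref{lem:sub}.
\end{proof}

\section{Central leaves and the supersingular locus}

\subsection{Minimal isogenies}\label{ss:min}
\begin{lemma}\label{lem:ss}
If $\Lambda(X,\lambda)$ is finite, then $X$ is supersingular.
\end{lemma}

\begin{proof}
For principal polarizations this follows from \cite[Proposition 1]{Chai}. In general choose an isogeny $\varphi:X\to Y$ and a principal polarization $\mu$ with $\lambda=\varphi^*\mu$ \cite[Section 23]{Mumford}. Let $(Y',\mu')\in\Lambda(Y,\mu)$. By transporting $\varphi$ along isomorphisms of divisible groups, we obtain an isogeny $\varphi':X'\to Y'$ with $(X',\varphi'^*\mu')\in\Lambda(X,\lambda)$. Its kernel is the image of $\ker\varphi$ under a family of isomorphisms $X[\ell^\infty]\simeq X'[\ell^\infty]$. The $\Z_\ell$-modules $\Hom(X[\ell^\infty],X'[\ell^\infty])$ are finitely generated, so there are only finitely many such images for a given $X'$. Hence $\Lambda(Y,\mu)$ is finite.
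\end{proof}

Let $(X,\lambda)$ be supersingular. The space $V=\Hom(E,X)\otimes\Q$ carries the positive definite Hermitian form $h(x,y)=\lambda_E^{-1}x^t\lambda y$. Its unitary group $G$ is the group of self-quasi-isogenies of $(X,\lambda)$. All polarized supersingular varieties of dimension $g$ are related by quasi-isogenies preserving the polarizations, and $\End(X)\otimes\Z_\ell=\End(X[\ell^\infty])$ for all $\ell$. This gives the usual bijection (see \cite{Yu})
\begin{equation}\label{eq:coset}
\Lambda(X,\lambda)\simeq G(\Q)\backslash G(\A_f)/U,\qquad U_\ell=\Aut\big((X,\lambda)[\ell^\infty]\big).
\end{equation}

Let $M$ be the covariant Dieudonn\'e module of $X$. Among the superspecial Dieudonn\'e modules in $M[1/p]$ which contain $M$ there is a smallest one, $\wt M$ (cf.~\cite[1.8]{LO}). It defines an isogeny $X\to\wt X$ of $p$-power degree. We put $L\coloneqq\Hom(E,\wt X)\subset V$. Then $\wt X=L\otimes_OE$, and
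\[
U_\ell=K_\ell(L)\quad(\ell\ne p),\qquad U_p=\{u\in K_p(L)\mid uM=M\}.
\]
A basis of $\Lie E$ identifies $\Lie\wt X=\wt M/\sfV\wt M$ with $\ol L_k\coloneqq\ol L\otimes_{\F_{p^2}}k$. We call a subspace of $\ol L_k$ \emph{rational} if it is defined over $\F_{p^2}$. Since $\sfF\wt M=\sfV\wt M$, the inverse image $M_W\subset\wt M$ of any subspace $W$ is a Dieudonn\'e module. It is superspecial exactly when $W$ is rational. From now on $W$ denotes the image of $M$ in $\ol L_k$, and $H\subset\ol K$ denotes its stabilizer.

\begin{lemma}\label{lem:W}
Assume that $X$ is not superspecial.

{\rm (1)} The subspace $W$ is proper, and it lies in no proper rational subspace.

{\rm (2)} If $W$ is a hyperplane, then $M=M_W$. Every non-rational hyperplane occurs in this way.

{\rm (3)} If $|\Lambda(X,\lambda)|=1$, then $h(L)=1$ and $\ol K=\ol\Gamma H$. The converse holds if $W$ is a hyperplane.
\end{lemma}

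\begin{proof}
If $W=\ol L_k$, then $M=\wt M$ by Nakayama's lemma. The rest of (1) follows from the minimality of $\wt M$.

Let $W$ be a non-rational hyperplane. Then $\sfF M_W/p\wt M$ and $\sfV M_W/p\wt M$ are distinct hyperplanes in $\sfV\wt M/p\wt M$, so $(\sfF,\sfV)M_W=\sfV\wt M$. Hence $M+(\sfF,\sfV)M_W=M_W$, and $M=M_W$ by Nakayama's lemma. As $M_W$ is not superspecial and has colength one in $\wt M$, this proves (2).

The image of $U_p$ in $\ol K$ lies in $H$. If $M=M_W$, then $U_p$ is the full inverse image of $H$. So (3) follows from \eqref{eq:coset} and Lemma \ref{lem:sub}.
\end{proof}

\subsection{Non-superspecial varieties}
\begin{prop}\label{prop:surf}
Let $X$ be a supersingular surface which is not superspecial. Then $|\Lambda(X,\lambda)|=1$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $p\in\{2,3\}$ and $L$ is similar to $L_{p,1}$;
\item[(ii)] $p=2$, $L$ is similar to $L_{2,3}$, and $W$ is defined over $\F_{16}$;
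\item[(iii)] $p=2$ and $L$ is similar to $\la1^2$.
\end{itemize}
\end{prop}

\begin{proof}
Here $W$ is a non-rational line. By Lemma \ref{lem:W} we have to decide, for each lattice in Proposition \ref{prop:rank2}, whether $\ol\Gamma$ is transitive on the $\ol K$-orbit of $W$.

{\bf Case (a)} $L=L_{p,N}$. We have $\ol K=\SL_2(\F_{p^2})$. The non-rational lines defined over $\F_{p^4}$ form one orbit, of size $p^4-p^2$. Every other orbit of non-rational lines has the larger size $|\PSL_2(\F_{p^2})|$. The order of $\Gamma(L)$ is the reciprocal of \eqref{eq:mass2}.

If $p\ge5$, then $|\Gamma(L)|\le240<p^4-p^2$. If $(p,N)=(3,4)$, then $|\Gamma(L)|=36<72$. If $(p,N)=(3,2)$, then $|\Gamma(L)/\{\pm1\}|=72$, and transitivity would give a subgroup of index $5$ in the simple group $\PSL_2(\F_9)$ of order $360$. So transitivity fails in all these cases.

For $(p,N)=(2,1)$ and $(3,1)$ we have $\ol\Gamma=\ol K$ by Proposition \ref{prop:LpN}. For $(p,N)=(2,3)$ the group $\ol\Gamma$ has order $12$, so it is not transitive on an orbit of size $60$. On the orbit of size $12$ the stabilizers in $\ol K$ have order $5$. Hence $\ol\Gamma$ acts freely there, and thus transitively.

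{\bf Case (b)} $L=\la1^2$. The group $\ol\Gamma$ consists of the $2(p+1)^2$ monomial matrices in $\ol K={\rm U}_2(\F_p)$. For $p=2$ it equals $\ol K$. For $p=3$, the eigenvalues of every element of $\ol K$ lie in $\F_9$, so only scalars fix $W$. The orbits of $W$ under $\ol K$ and $\ol\Gamma$ then have $24$ and $8$ elements.

{\bf Case (c)} $p=2$ and $L=\la1\perp\la2$. The group $\ol\Gamma$ has a fixed point on $\Omega$, and $|\Omega|=4$. If $\ol K=\ol\Gamma H$, then $H$ is transitive on $\Omega$, so it contains an involution. An involution is unipotent, and the only line it preserves is rational. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:higher}
Let $X$ be supersingular of dimension $g\ge3$ and not superspecial. If $|\Lambda(X,\lambda)|=1$, then $g=3$, $p=2$, and $\lambda$ is a multiple of a principal polarization.
\end{prop}

\begin{proof}
By Lemma \ref{lem:W} we have $\ol K=\ol\Gamma H$, and after scaling $L$ is one of the four lattices of Proposition \ref{prop:rank3}. In particular $p=2$.

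{\bf Case (a)} $L=L_{2,1}\perp L_{2,1}$. Here $\ol K=\Sp_4(\F_4)$, and $\ol\Gamma$ fixes one of the $136$ decompositions into orthogonal non-degenerate planes. So $H$ is transitive on them, and its order is divisible by $17$. This contradicts Lemma \ref{lem:sp4}.

{\bf Case (b)} $L=\la1^3$. The groups $\ol K={\rm U}_3(\F_2)$ and $\ol\Gamma$ have orders $648$ and $162$. Hence $4$ divides $|H|$. A Sylow $2$-subgroup of $\ol K$ is quaternion of order $8$, so $H$ has an element $\gamma$ of order $4$. Then $(\gamma-1)^2\ne0$, and $\gamma$ is unipotent with a single Jordan block. Its invariant subspaces are the kernels of the powers of $\gamma-1$. These are rational, which contradicts Lemma \ref{lem:W} (1).

{\bf Case (c)} $L=L_{2,1}\perp\la1$. Write $L_2=A\perp eO_2$ with $A=H(1)$. We prove the following claim.
\begin{quote}
Let $H'\subset\ol K$ be transitive on $\Omega$. Then every proper $H'$-stable subspace $W'$ of $\ol L_k$ is contained in $\ol A_k$.
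\end{quote}
Identify $\Omega$ with the affine plane $e+\ol A$ over $\F_4$. Since $|\Omega|=16$, a Sylow $2$-subgroup $P$ of $H'$ is still transitive. It acts trivially on $\ol L/\ol A$, and its image in $\GL(\ol A)=\GL_2(\F_4)$ has order at most $4$. Hence $P$ contains the translation by some non-zero $t\in\ol A$.

Suppose that $W'$ contains a vector $e+x$ with $x\in\ol A_k$. Then it also contains $t$. Being proper, it is spanned by $e+x$ and $t$. So $P$ preserves $W'\cap\ol A_k=kt$ and acts on the affine line $(e+\ol A_k)/kt$. As $P$ is a $2$-group, it acts there by translations. It fixes the point given by $W'$, so it acts trivially. This contradicts the transitivity of $P$ on $\Omega$, and the claim follows.

The group $\ol\Gamma$ fixes a point of $\Omega$, so $H$ is transitive on $\Omega$. By the claim $W$ lies in the rational subspace $\ol A_k$, which contradicts Lemma \ref{lem:W} (1).

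{\bf Case (d)} $L=L_{2,1}\perp\la2$. We divide the form by $2$, so that $L_2=H(-1)\perp eO_2$ with $h(e,e)=1$. Then $L^\vee$ is the lattice of Case (c), and it has the same automorphism groups as $L$. The pairing between $\ol L$ and $\ol{L^\vee}$, extended semilinearly to $k$, gives an equivariant and inclusion-reversing bijection between subspaces. We apply the claim to the annihilator of $W$ and find that $e\in W$.

Since $W$ is proper and not rational, it is a hyperplane. Hence $M=M_W=M'\perp M(E)$, where $M(E)$ is the principally polarized Dieudonn\'e module of $E$, and $M'$ has colength one in the superspecial module $\wt M'$ attached to $H(-1)$. The dual of $\wt M'$ is $\sfV\wt M'$, and $M'/\sfV\wt M'$ is a line in the symplectic plane $\wt M'/\sfV\wt M'$. So $M'$ is self-dual. As $L_\ell$ is unimodular for odd $\ell$, the rescaled polarization is principal.
\end{proof}

\subsection{Proofs of Theorems \ref{main.1} and \ref{main.2}}
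\begin{proof}[\bf Proof of Theorem \ref{main.1}]
By Lemma \ref{lem:ss} we may assume that $X$ is supersingular. The right-hand side of \eqref{eq:coset} does not change when $\lambda$ is multiplied by a positive rational number. None of the listed polarizations $\lambda_0$ is divisible by an integer $>1$. It therefore suffices to classify $\lambda$ up to positive rational multiples. If some such multiple is principal, then Theorem \ref{thm:IKY} (2) applies and gives (a). This includes the case $g=1$.

If $X$ is superspecial, then $|\Lambda(X,\lambda)|=h(L)$. The lattice $L_{p,N}$ corresponds to a polarization with kernel $\alpha_p^2\times(\Z/N\Z)^2$, the lattice $\la n$ corresponds to $(E,n\lambda_E)$, and orthogonal sums correspond to products. Apart from the principal cases, Propositions \ref{prop:rank2} and \ref{prop:rank3} give exactly (b), (c), (f) and (g).

Let $X$ be non-superspecial. By Proposition \ref{prop:higher} only $g=2$ remains. In case (i) of Proposition \ref{prop:surf}, the module $M_W$ is self-dual once $L_p$ is scaled to $H(-1)$, as at the end of the previous proof. So this case belongs to (a). The same argument shows that $\frac12\varphi^*\lambda_{2,3}$ is a polarization of type $(1,3)$, and case (ii) is (e). Its $12$ lines $W$ form one $\ol\Gamma$-orbit, so they give one isomorphism class. Case (iii) is (d).
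\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main.2}]
Let $\mathcal M$ be the reduced Rapoport--Zink space of principally polarized supersingular $p$-divisible groups of dimension $g$, with quasi-isogenies preserving the polarizations. It does not depend on $\delta$. By \cite[Theorem 6.30]{RZ}, the locus $\calS_{g,\delta}$ is uniformized by $G(\Q)\backslash\mathcal M\times G(\A_f^p)/K^p$, where $K^p$ is the stabilizer of $\la{d_1}\perp\dots\perp\la{d_g}$ away from $p$.

The group $G(\Q_p)$ is transitive on the irreducible components of $\mathcal M$. The stabilizer of a component is the automorphism group of $\la1^g$ if $g$ is odd, and of $H(1)^{g/2}$ if $g$ is even. This is the local form of \cite[Theorem 4.9]{LO}; see also \cite[Section 4]{TXY}. Hence the number of irreducible components of $\calS_{g,\delta}$ is the class number of the lattices with these completions. Propositions \ref{prop:LpN} and \ref{prop:rank3} finish the proof.
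\end{proof}

\section{Shimura varieties of type C}

We keep the assumptions of Theorem \ref{main.3}. Let $D'$ be the totally definite quaternion $F$-algebra with $B\otimes_\Q D\simeq\Mat_2(D')$. For a finite place $v$ of $F$, let $q_v$ be the order of the residue field, and write $q_v=p^{f_v}$ if $v\mid p$. The algebra $D'$ is ramified at $v\mid p$ if and only if $f_v$ is odd. Let $I$ be the unitary group, over $F$, of a totally positive Hermitian $D'$-space of rank $m$.

\subsection{Class sets}
For a supersingular $x$ one has
\begin{equation}\label{eq:cosetC}
\Lambda(x)\simeq I(F)\backslash I(\A_{F,f})/U,
\end{equation}
where $U=\prod_vU_v$ is the automorphism group of the divisible groups of $x$ (\cite{Yu}, \cite[Section 4.2]{TXY}). If $v\nmid p$ and $D'_v$ is split, then $U_v$ is hyperspecial.

For $p>2$, the set of irreducible components of the supersingular locus is a disjoint union of $\prod_{v\mid p}\binom{f_v}{\lfloor f_v/2\rfloor}^m$ class sets of the form \eqref{eq:cosetC}. In these the groups $U_v$ are as before for $v\nmid p$, and they are parahoric for $v\mid p$ \cite[Section 4]{TXY}. So the locus can be irreducible only if all $f_v=1$ and the corresponding class number is one. Below, $U$ denotes either the group attached to a point $x$, or the group attached to the components when all $f_v=1$.

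Lemmas \ref{lem:sub} and \ref{lem:her} hold over $F$ with the same proofs. Formula \eqref{eq:mass} holds with $q_v$ in place of $\ell$ and with $\prod_{j=1}^m2^{-d}|\zeta_F(1-2j)|$ in place of $v_g$. The places ramified in $D'$ take the role of $p$ \cite[Sections 4.2--4.3]{TXY}.

\begin{lemma}\label{lem:atp}
Let $v\mid p$. If $f_v$ is even and $P_v\supset U_v$ is hyperspecial, then the image of $U_v$ in $\Sp_{2m}(\F_{q_v})$ preserves a non-zero proper subspace of $k^{2m}$. In all cases $m_v\ge3^{f_v}$.
\end{lemma}

\begin{proof}
If $f_v$ is odd, then $m_v\ge q_v^2-1\ge3^{f_v}$, by the determination of the parahoric subgroups of largest volume in \cite[Section 4.3]{TXY}.

Let $f_v$ be even. After Morita reduction, the $v$-part of the Dieudonn\'e module of $x$ is a sum $\bigoplus_{i\in\Z/f_v\Z}M^i$ of modules of rank $2m$ over the Witt ring of $k$. The determinant condition says that $M^0/\sfV M^1$ has dimension $m$. So $M^0$ and $\sfV M^1$ are non-homothetic $U_v$-stable lattices in the scalar extension of the standard representation of $I(F_v)=\Sp_{2m}(F_v)$.

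Suppose that $P_v$ is hyperspecial, and let $T$ be the scalar extension of its lattice. One of our two lattices is not homothetic to $T$. We scale it so that it lies in $T$ but not in $pT$. Its image in $T/pT$ is the required subspace. In particular the image of $U_v$ is a proper subgroup of $\Sp_{2m}(\F_{q_v})$. As $m\ge2$ and $q_v\ge4$, its index exceeds $q_v^2$ \cite[Table 5.2.A]{KL}. If $P_v$ is not hyperspecial, then $m_v>q_v^2$ by \eqref{eq:mass}.
\end{proof}

\subsection{Proof of Theorem \ref{main.3}}
Suppose that $h(U)=1$. Choose a Hermitian lattice $L$ over a maximal order of $D'$ whose local stabilizers are maximal parahoric subgroups $P_v\supset U_v$. Then $h(L)=1$. By Lemma \ref{lem:her}, $L$ has orthogonal summands of class number one of every even rank $\le m$.

First let $F=\Q$. Then $B$ is a division algebra, and $D'$ is ramified at three or more primes. Take a summand of rank two, and enlarge its stabilizers at the ramified primes to maximal parahoric subgroups. We obtain a genus of maximal lattices of rank two and class number one. By \cite[Section 2.3]{IKY} (see also \cite[Chapter 9]{Kirschmer}), such a genus exists only when the discriminant of the algebra is a prime. This is a contradiction.

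Now let $d\ge2$, and let $\rho$ be the root discriminant of $F$. The functional equation gives
\[
2^{-d}|\zeta_F(1-2j)|>a_j^d,\qquad a_j\coloneqq\rho^{2j-1/2}\,\frac{(2j-1)!}{(2\pi)^{2j}}.
\]
By Lemma \ref{lem:atp} we have $\Mass(U)>(3a_1\cdots a_m)^d$. If $\rho\ge5.1$, then $3a_1a_2>1$ and $a_j>1$ for $j\ge3$, so the mass exceeds one. Hence $\rho<5.1$. By \cite{Voight}, either $F=\Q(\sqrt5)$ or $F$ is one of the following six quadratic and two cubic fields. All of them are abelian, and the zeta values are products of generalized Bernoulli numbers.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccccc}
\operatorname{disc}F&8&12&13&17&21&24&49&81\\ \hline
|\zeta_F(-1)|&\frac1{12}&\frac16&\frac16&\frac13&\frac13&\frac12&\frac1{21}&\frac19\\
\zeta_F(-3)&\frac{11}{120}&\frac{23}{60}&\frac{29}{60}&\frac{41}{30}&\frac{77}{30}&\frac{87}{20}&\frac{79}{210}&\frac{199}{90}
\end{array}
\]
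The mass of a lattice of rank two is an integral multiple of $4^{-d}|\zeta_F(-1)\zeta_F(-3)|$. For each field in the table its numerator is divisible by a prime $\ge11$, so the class number is not one.

It remains to treat $F=\Q(\sqrt5)$. The values $\zeta_F(1-2j)$ for $j=1,\dots,4$ are $\frac1{30},\frac1{60},\frac{67}{630},\frac{361}{120}$. The factor $67$ excludes ranks three and four, so $m=2$. Then $\Mass(U)=\prod_vm_v/28800$, and $\prod_vm_v$ divides $14400$.

Suppose that $p$ splits in $F$. Then $p\ge11$, and $m_v\ge120$ at both places over $p$. So $p=11$, both completions of $L$ over $p$ are of type $H(i)$, and all other $m_v$ are $1$. As $F$ has narrow class number one, $L$ is similar to $L_{11,1}\otimes O_F$. This lattice has at least $48$ automorphisms by \eqref{eq:mass2}, whereas the mass is $1/2$. This is a contradiction.

Suppose that $p$ is inert, and put $q=p^2$. Let $r$ be an odd prime factor of $q^2+1$. Then $r\equiv1\bmod8$, so $r\nmid m_p$. By \eqref{eq:mass}, the group $P_p$ is hyperspecial and $r$ divides the order of the image $H$ of $U_p$ in $\Sp_4(\F_q)$. Lemmas \ref{lem:atp} and \ref{lem:sp4} show that $q^2(q^2-1)$ divides $m_p$, and hence $14400$. Therefore $q=4$ and $\prod_{v\ne p}m_v\le60$.

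The algebra $D'$ is ramified at an even number of finite places, and $m_v\ge24$ at each of them. So there are none. By Lemma \ref{lem:her}, $L$ is an orthogonal sum of two lattices of rank one. Its automorphism group thus fixes a decomposition of $\F_4^4$ into two orthogonal non-degenerate planes. By Lemma \ref{lem:sub} the group $H$ is transitive on such decompositions, which contradicts Lemma \ref{lem:sp4}. \qed

\appendix
\section{Binary lattices: automorphism groups and root systems}

Here we prove Proposition \ref{prop:LpN}. We use the relation between binary quaternion Hermitian lattices and quinary quadratic lattices, which is developed in \cite{Ibukiyama, DPRT}. The part that we need is proved below. The class number of $L_{p,N}$ counts polarized superspecial surfaces, so it does not depend on $E$. We are therefore free to choose the maximal order $O$.

The reduced norm maps $\grP^{-1}/O$ onto $p^{-1}\Z/\Z$. Choose $\xi\in\grP^{-1}$ such that $n\coloneqq\Nrd(\xi)+N/p$ is an integer, and put
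\[
T\coloneqq p\begin{pmatrix}1&\xi\\ \bar\xi&n\end{pmatrix}.
\]
The entries of $T$ lie in $\grP$, and its determinant is $pN$. So $O^2$ with Gram matrix $T$ is a lattice $L_{p,N}$. Its automorphism group is $\Gamma=\{y\in\GL_2(O)\mid y^*Ty=T\}$.

Let $\calH$ be the $\Z$-lattice of Hermitian matrices $r=\begin{psmallmatrix}x&\gamma\\ \bar\gamma&z\end{psmallmatrix}$ over $O$. It carries the quadratic form $\det r=xz-\Nrd\gamma$, whose bilinear form we denote by $(\,,)$. Let $Q\subset\calH$ be the orthogonal complement of $T$, with the form $-\det$. It is defined by $z=\Trd(\xi\bar\gamma)-nx$. So $Q=\Z\oplus O$, with the positive definite form
\begin{equation}\label{eq:Q}
(x,\gamma)\longmapsto\Nrd(\gamma-x\xi)+x^2N/p.
\end{equation}
This is an even lattice of rank five and determinant $2pN$. Let $R$ be its root system, that is, the set of vectors where \eqref{eq:Q} takes the value $1$. Let $R_j\subset R$ be the subset where $x=j$. Then $R_0=O^\times$.

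\begin{lemma}\label{lem:weyl}
The group $\Gamma/\{\pm1\}$ is isomorphic to the rotation subgroup of the Weyl group $W(R)$. In particular $|\Gamma|=|W(R)|$.
\end{lemma}

\begin{proof}
The group $\GL_2(O)$ acts isometrically on $\calH$ by $r\mapsto y^*ry$, with kernel $\{\pm1\}$. It acts with determinant one because $\GL_2(D\otimes\R)$ is connected. Hence $\Gamma/\{\pm1\}$ embeds in ${\rm SO}(Q)$.

Let $r^\sharp=\begin{psmallmatrix}z&-\gamma\\ -\bar\gamma&x\end{psmallmatrix}$, so that $rr^\sharp=\det r$. Polarizing this identity, we find for $s\in R$ that $sr^\sharp s=r+(r,s)s$, which is the reflection in $s$. The product of the reflections in $s$ and $s'$ is therefore induced by
\begin{equation}\label{eq:lift}
y=s'^{\sharp}s\in\GL_2(O).
\end{equation}
It fixes $T$. So the image of $\Gamma$ contains the rotation subgroup of $W(R)$.

For the converse, note that $\calH^\vee/\calH=\grP^{-1}/O$ is a line over $\F_{p^2}$. A matrix $y=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ acts on it by
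\[
\gamma\longmapsto\bar a\gamma d+\bar c\bar\gamma b\equiv\gamma(ad-bc)\pmod O,
\]
which is $\F_{p^2}$-linear. If $y\in\Gamma$, then it fixes the non-zero class of $T/p$, so it acts trivially. The orthogonal projection $\calH^\vee\to Q^\vee$ is onto, and $(y-1)\calH^\vee\subset\calH\cap T^\perp=Q$. Hence $\Gamma$ acts trivially on $Q^\vee/Q$.

The group $Q^\vee/Q$ is a quotient of $\calH^\vee/(Q+\Z T/p)$. It has at most two generators, since $\calH/Q$ is cyclic and $\calH+\Z T/p$ has index $p$ in $\calH^\vee$. By \cite[Corollary 1.12.3]{Nikulin}, a positive definite even lattice of rank five with this property embeds primitively in $E_8$. Each element of $\Gamma$ then extends to an isometry of $E_8$ which is the identity on $Q^\perp$. Now ${\rm O}(E_8)=W(E_8)$, and the pointwise stabilizer of a subspace in a finite reflection group is generated by the reflections it contains. So the image of $\Gamma$ lies in $W(R)$.
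\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:LpN}]
(1) The number $h(L_{p,1})$ is the number of irreducible components of $\calS_2$ \cite[Theorem 4.9]{LO}. So the case $N=1$ is contained in Theorem \ref{thm:IKY} (1).

Let $N>1$. If the class number is one, then $(p^2-1)\psi(N)$ divides $2880$. The condition $\psi(N)\mid2880$ gives $N\in\{2,4,8,16,3,9\}$. Since $p\nmid N$, we are left with the following pairs, where $w\coloneqq\Mass(L_{p,N})^{-1}$.
\[
\begin{array}{c|cccc|cccc|ccc}
N&2&2&2&2&3&3&3&3&4&4&4\\
p&3&5&7&17&2&5&7&17&3&5&7\\ \hline
w&144&48&24&4&192&24&12&2&36&12&6
\end{array}
\]
By Lemma \ref{lem:weyl} we have $|W(R)|\ge w$ for every choice of $O$ and $\xi$, with equality if and only if the class number is one.

For $p=17$ we choose $O$ containing a cube root of unity. Then $|W(R)|\ge6>w$. For $p=2,3,5,7$ the root system $R_0=O^\times$ is $D_4$, $2A_2$, $A_2$, $2A_1$ respectively. If $N>p$, then $R=R_0$ by \eqref{eq:Q}. This gives $|W(R)|=w$ for $(p,N)=(2,3)$ and $(3,4)$. For $(7,4)$ the order of $W(R)$ is divisible by $4$, so it differs from $w$.

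Five pairs remain. For each of them $N<p<4N$, so $R=R_{-1}\cup R_0\cup R_1$. The order $O$ has class number one, and we write $\grP=\pi O$. The map $(1,\gamma)\mapsto\pi(\xi-\gamma)$ identifies $R_1$ with the set of elements of $O$ of norm $p-N$ congruent to $\pi\xi$ modulo $\grP$. There are $|O^\times|\,\sigma(p-N)$ elements of this norm, where $\sigma$ is the sum of divisors. They lie in $p+1$ residue classes, and each of these classes is $\pi\xi$ for an admissible $\xi$. So the average of $|R|$ over the classes of $\xi$ is
\[
|O^\times|\left(1+\frac{2\sigma(p-N)}{p+1}\right).
\]
For $(p,N)=(3,2),(5,2),(5,3),(5,4),(7,2),(7,3)$ this equals $18,14,12,8,10,11$ respectively.

For $(7,3)$ we choose $\xi$ with $|R|\ge11$. The only simply laced root system with $|W(R)|=12$ is $A_2+A_1$, which has $8$ roots. So the class number is not one. In the other cases we choose $\xi$ such that $|R|$ is at most the average. We use three restrictions:
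\begin{itemize}
\item $R$ contains $R_0$ and has rank at most five;
\item if $R$ has rank five, then the determinant of its root lattice is $2pN$ times a square;
\item every component of $R$ other than $A_1$ meets $R_0$, since it contains an $A_2$ and $x$ takes only the values $0,\pm1$ on $R$.
\end{itemize}
For $(3,2)$, a system of rank at most five with at most $18$ roots has $|W(R)|\le144$. For $(5,2)$, the only candidate with $|W(R)|>48$ is $2A_2+A_1$, which has determinant $18$. For $(5,3)$, the candidates with $|W(R)|>24$ are $A_2+3A_1$, which has determinant $24$, and $2A_2$, which violates the third restriction. For $(5,4)$, the system $R$ is $A_2$ or $A_2+A_1$, so $|W(R)|\le12$. For $(7,2)$, the only candidate with $|W(R)|>24$ is $5A_1$, which has determinant $32$. Thus $|W(R)|\le w$ in each of these cases, and the class number is one.

(2) For $(3,1)$ we have $|W(R)|=720$, so $R=A_5$ and $\Gamma/\{\pm1\}$ is simple. The kernel of $\Gamma\to\SL_2(\F_9)$ is a normal $3$-subgroup, hence trivial. Both groups have order $720$, so the map is an isomorphism.

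Let $p=2$, so that $O$ is the Hurwitz order. For $u\in O^\times$ put $z_u=\Trd(\xi\bar u)$. We apply \eqref{eq:lift} to the roots $s'=(0,1)$ and $s=(0,u)$ and obtain
\[
\begin{pmatrix}-\bar u&z_1u-z_u\\0&-u\end{pmatrix}\in\Gamma.
\]
If $u$ has order three, then the reduction is upper triangular of order three. If $u$ lies in the quaternion group $Q_8\subset O^\times$, then the reduction is unipotent with upper right entry $z_1-z_u\bmod2$. The elements $1-u$ with $u\in Q_8$ span $\grP$ over $\Z$. If all these entries were zero, we would have $\Trd(\xi\grP)\subset2\Z$ and so $\xi\in O$. This is false, because $\Nrd\xi\notin\Z$.

Hence $\ol\Gamma$ contains the upper triangular subgroup of $\SL_2(\F_4)$, which has order $12$ and index $5$. The kernel of $\Gamma\to\ol\Gamma$ is a $2$-group. So $\ol\Gamma=\SL_2(\F_4)$ if $5$ divides $|\Gamma|$, and $|\ol\Gamma|=12$ otherwise. Since $|\Gamma|=1920$ for $N=1$ and $|\Gamma|=192$ for $N=3$, the proof is complete.
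\end{proof}

\end{document}
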